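\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Dimensional dual hyperovals without complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even prime power $q$ and every $n\ge 31$, we prove that there are dimensional dual hyperovals of rank $n$ over $\F_q$ which do not split. They are obtained by adding an alternating map to the multiplication of $\F_{q^n}$, and there are at least $q^{n^2(n-19)/2-2}$ pairwise non-isomorphic ones in dimension $3n$. The least codimension of a subspace disjoint from all members of a dual hyperoval is also studied.
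\end{abstract}
\maketitle

\section{Introduction}
A \emph{dimensional dual hyperoval}, or briefly a DHO, of \emph{rank} $n\ge 2$ over $\F_q$ is a set $\cD$ of $(q^n-1)/(q-1)+1$ subspaces of dimension $n$, spanning an $\F_q$-vector space $U$, such that any two of them meet in a $1$-dimensional subspace and any three of them meet trivially. The space $U$ is the \emph{ambient space} of $\cD$. Two DHOs are \emph{isomorphic} if a semilinear bijection of their ambient spaces maps one onto the other. For $n=2$, a DHO is a line hyperoval of $\PG(2,q)$. The general notion goes back to Huybrechts and Pasini \cite{HP} and Del Fra \cite{DF}, and a survey can be found in \cite{Ysurvey}.

A subspace $Y$ is a \emph{complement} of $\cD$ if $U=X\oplus Y$ for every $X\in \cD$. When a complement exists, one says that $\cD$ \emph{splits}, or that it is of \emph{split type}. In rank $2$ the complements are the points lying on no line of the line hyperoval, so that $\cD$ always splits. In general, a complement allows us to write the members of $\cD$ as graphs of linear maps, in the same way as a spread is described by a spread set. This description is the starting point of much of the theory; see \cite{Dempwolff,DE,DEradical,DK}.

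Many DHOs are known to split. The DHOs attached to quadratic APN functions, and more generally all bilinear ones, split by construction; see \cite{DE}. In \cite{DK}, Dempwolff and Kantor obtained superpolynomially many split DHOs from orthogonal spreads. They also pointed out that an orthogonal DHO may fail to split over a totally singular subspace, while still splitting over another one. For some classical examples the existence of a complement is not apparent from the definition. Yoshiara established it for the Mathieu DHO in \cite{YMathieu}, and for the binary Veronesean and Taniguchi DHOs in \cite{Ysplit}.

These results raise the question whether every DHO splits. We know of no infinite family of non-split DHOs in the literature, and of no example at all with $q>2$. We make no claim about isolated binary examples of small rank, which are within the range of computer searches such as those in \cite{DEradical}.

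In this paper, we answer the question in the negative over every finite field of characteristic $2$ and in every rank $n\ge 31$. To each alternating bilinear map $A$ from $\F_{q^n}\times\F_{q^n}$ to $\F_{q^n}$ we attach a DHO in a space of dimension $3n$, and we prove that the proportion of maps $A$ for which it splits is at most $q^{-n^3/12+O(n^2)}$. Non-split DHOs are also obtained in every ambient dimension from $3n$ up to about $n^2/12$. Moreover, the failure can be nearly as large as possible. Every DHO of rank $n$ is disjoint from a subspace of codimension at most $2n-2$, and we show that for large $n$ some DHOs are disjoint from no subspace of codimension at most $2n-12n^{2/3}$.

We fix the following notation. The letter $q$ denotes a power of $2$, and $\theta_k:=(q^k-1)/(q-1)$. We write $F$ for $\F_{q^n}$, viewed as a vector space over $\F_q$, and $\Tr$ for the trace from $F$ to $\F_q$. Dimensions and linearity always refer to $\F_q$. A \emph{point} is a $1$-dimensional subspace, and two subspaces are \emph{disjoint} if they meet in $0$. Logarithms and entropies are taken to the base $q$.

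In Section \ref{se:quotients}, we construct the DHOs and reduce the existence of a complement to a question on commutative semifields. Section \ref{se:semifields} gives an upper bound on the number of these semifields. The main result, Theorem \ref{th:main}, is deduced in Section \ref{se:nonsplit}. Finally, Section \ref{se:critical} deals with subspaces of larger codimension.

\section{Quotients of the Veronesean dual hyperoval}\label{se:quotients}
Let $S^2F$ be the part of degree $2$ of the symmetric algebra of the vector space $F$. We denote the product in this algebra by $\odot$, to distinguish it from the product in the field. As $q$ is even,
\[N:=\{x\odot x : x\in F\}\]
is a subspace of dimension $n$. It is the kernel of the surjective linear map $S^2F\to\Lambda^2F$ given by $x\odot y\mapsto x\wedge y$. Put
\[\cV:=\{a\odot F : a\in F^*\}\cup\{N\}.\]
The symmetric algebra is a polynomial ring, and so it has unique factorisation. Hence, for linearly independent $a$ and $b$,
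\[(a\odot F)\cap(b\odot F)=\langle a\odot b\rangle,\qquad (a\odot F)\cap N=\langle a\odot a\rangle,\]
and different pairs of members give different points. Thus $\cV$ is a DHO of rank $n$. It is the \emph{Veronesean DHO} of Thas and Van Maldeghem \cite{TVM}; see also \cite{Yambient}.

The first part of the next lemma is the usual criterion for taking quotients \cite{Yambient,Ysurvey}. For $q=2$, the resulting link between complements of $\cV$ and commutative semifields appears in \cite{Ysplit}.

\begin{lemma}\label{lm:quotient}
Let $\tau:S^2F\to U$ be a surjective linear map whose kernel contains no nonzero element of the form $a\odot x+b\odot y$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\tau(\cV):=\{\tau(X):X\in\cV\}$ is a DHO of rank $n$ with ambient space $U$.
\item A subspace $Y$ of $U$ is disjoint from all members of $\tau(\cV)$ if and only if $\tau(x\odot y)\notin Y$ for all $x,y\in F^*$.
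\end{enumerate}
\end{lemma}
\begin{proof}
By hypothesis, $\tau$ is injective on the sum of any two members of $\cV$. Therefore the images of the members have dimension $n$, and any two of them meet in a point. If elements of three different members have the same image, then these elements coincide, and so they are $0$. This proves (a). The nonzero vectors in the members of $\cV$ are exactly the products $x\odot y$ with $x,y\in F^*$, which gives (b).
\end{proof}

Taniguchi \cite{Taniguchi} found quotients of $\cV$ in dimension $2n$; see also \cite{TY}. By passing to dimension $3n$, we can make room for an arbitrary alternating map. Define a linear map $\gamma_0:\Lambda^2F\to F^2$ by
\[\gamma_0(x\wedge y):=\left(x^qy+xy^q,\; x^{q^2}y+xy^{q^2}\right).\]
The following property of $\gamma_0$ is the one behind the codes of alternating forms of Delsarte and Goethals \cite{DG}. We include the short proof.

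\begin{lemma}\label{lm:DG}
Let $n\ge 5$. Then $\gamma_0$ is surjective, and its kernel contains no nonzero element of the form $a\wedge x+b\wedge y$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\in F$, the linear form $(u,v)\mapsto\Tr(\alpha u+\beta v)$ takes at $\gamma_0(x\wedge y)$ the value
\[\Tr\left(y\left(\alpha x^q+(\alpha x)^{q^{n-1}}+\beta x^{q^2}+(\beta x)^{q^{n-2}}\right)\right).\]
The numbers $1,2,n-2,n-1$ are distinct, so this vanishes for all $x,y$ only if $\alpha=\beta=0$. Hence $\gamma_0$ is surjective.

A nonzero element $a\wedge x+b\wedge y$ can be written as $\sum_{i=1}^k u_i\wedge v_i$, where $k\in\{1,2\}$ and the $2k$ vectors $u_i,v_i$ are linearly independent. Suppose that it lies in $\ker\gamma_0$. Then
\begin{equation}\label{eq:moore}
\sum_{i=1}^k\left(u_i^{q^j}v_i+v_i^{q^j}u_i\right)=0\qquad\text{for } -2\le j\le 2.
\end{equation}
Indeed, this is trivial for $j=0$, it is our assumption for $j=1,2$, and the cases $j=-1,-2$ follow from these by applying field automorphisms. The first $2k$ equations in \eqref{eq:moore} say that a nonzero vector is annihilated by the Moore matrix of the elements $u_i^{q^{-2}},v_i^{q^{-2}}$. This matrix is nonsingular by \cite[Lemma 3.51]{LN}, a contradiction.
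\end{proof}

Let $n\ge5$ and $3n\le m\le\binom{n+1}{2}$. Since $2n\le m-n\le\binom n2$, we can fix a vector space $M$ of dimension $m-n$ and a surjective linear map $\gamma:\Lambda^2F\to M$ with $\ker\gamma\subseteq\ker\gamma_0$. For $m=3n$ we simply take $\gamma=\gamma_0$.

Let $\cA$ be the space of all alternating bilinear maps $F\times F\to F$, so that $\#\cA=q^{n\binom n2}$. For $A\in\cA$, we define
\[T_A(x,y):=\big(xy+A(x,y),\;\gamma(x\wedge y)\big)\in F\oplus M,\]
and we put $X_a:=\{T_A(a,x):x\in F\}$ for $a\in F^*$.

\begin{theorem}\label{th:family}
For every $A\in\cA$, the set
\[\cD_A:=\{X_a:a\in F^*\}\cup\{F\oplus 0\}\]
is a DHO of rank $n$ with ambient space $F\oplus M$. Furthermore, $\cD_A=\cD_{A'}$ only if $A=A'$.
\end{theorem}
\begin{proof}
In characteristic $2$ the map $T_A$ is symmetric, so it induces a linear map $\tau:S^2F\to F\oplus M$. We have $\tau(x\odot x)=(x^2,0)$, whence $\tau$ maps $N$ bijectively onto $F\oplus0$. As $\gamma$ is surjective, so is $\tau$.

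Suppose that $w=a\odot x+b\odot y$ lies in $\ker\tau$. Then $a\wedge x+b\wedge y\in\ker\gamma$, and Lemma \ref{lm:DG} gives $a\wedge x+b\wedge y=0$. Thus $w\in N$, and so $w=0$. By Lemma \ref{lm:quotient}, $\cD_A=\tau(\cV)$ is a DHO.

The projection of $X_a$ to $M$ is $\gamma(a\wedge F)$, which does not depend on $A$. By Lemma \ref{lm:DG}, the map $\gamma$ is injective on $a\wedge F+b\wedge F$. Hence these projections are nonzero, and they are different for different points $\langle a\rangle$. Consequently, if $\cD_A=\cD_{A'}$, then $A$ and $A'$ give the same member $X_a$ for each $a$. For linearly independent $a$ and $b$, both $T_A(a,b)$ and $T_{A'}(a,b)$ span $X_a\cap X_b$, and they have the same nonzero component in $M$. So they are equal, and $A=A'$.
\end{proof}

A symmetric bilinear map $*:F\times F\to F$ is a \emph{commutative presemifield multiplication} if $x*y\neq0$ for all $x,y\in F^*$. Let $\cP$ be the set of those $A\in\cA$ for which $xy+A(x,y)$ is such a multiplication. Besides $0$, it contains for example the map $(x\Tr(y)+y\Tr(x))^2$ when $q=2$ and $n$ is odd, which gives Knuth's binary presemifield \cite{Knuth}.

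\begin{proposition}\label{prop:criterion}
The DHO $\cD_A$ splits if and only if there is a linear map $L:M\to F$ such that the map $(x,y)\mapsto A(x,y)+L(\gamma(x\wedge y))$ belongs to $\cP$.
\end{proposition}
\begin{proof}
A complement of $\cD_A$ is in particular a complement of the member $F\oplus0$. Hence it has the form $Y_L=\{(u,w):u+L(w)=0\}$ for a linear map $L:M\to F$. The subspace $Y_L$ has codimension $n$. By Lemma \ref{lm:quotient}(b), it is a complement of $\cD_A$ if and only if $xy+A(x,y)+L(\gamma(x\wedge y))\neq0$ for all $x,y\in F^*$.
\end{proof}

\section{Commutative semifields of even order}\label{se:semifields}
In view of Proposition \ref{prop:criterion}, we have to show that $\cP$ is a very small part of $\cA$. The reason is that a structure constant of a presemifield must avoid all values of a certain map which depends only on other structure constants, and this map is nearly surjective.

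\begin{lemma}\label{lm:missed}
Let $R$ be a finite vector space and $T:F\times F\to R$ a bilinear map. Let $u,v\in F$, and let $V,W$ be subspaces of $F$. Denote by $Z$ the number of elements of $R$ which are not values of
\[\Phi(a,x):=T(u,x)+T(a,v)+T(a,x),\qquad a\in V,\ x\in W.\]
For a linear form $h$ on $R$, let $\pi_h$ be the proportion of those $a\in V$ for which $h(T(u+a,x))=0$ for all $x\in W$. Then
\[Z\le \#R\cdot\sum_{h\neq0}\pi_h^2.\]
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $\Phi(a,x)$ for uniformly random $(a,x)\in V\times W$. Fix a nontrivial additive character $\psi$ of $\F_q$, and put $\hat\mu(h):=\E\,\psi(h(\Phi(a,x)))$. We have $\Phi(a,x)=T(u+a,x)+T(a,v)$. Averaging first over $x$, we get $|\hat\mu(h)|\le\pi_h$. By Parseval's identity,
\[\frac{Z}{(\#R)^2}\le\sum_{z\in R}\left(\mu(z)-\frac1{\#R}\right)^2=\frac1{\#R}\sum_{h\neq0}|\hat\mu(h)|^2.\qedhere\]
\end{proof}

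Let $\cC$ be the set of all commutative presemifield multiplications on $F$. For $*\in\cC$, the map $x\mapsto x*x$ is additive, semilinear and injective, hence bijective. It follows that, for each nonzero linear form $h$ on $F$, the symmetric bilinear form
\[B_h(x,y):=h(x*y)\]
is nondegenerate, and that its isotropic vectors form a hyperplane.

\begin{lemma}\label{lm:radical}
Let $n\ge5$, and let $*$ be uniformly distributed on $\cC$. Fix a nonzero linear form $h$ on $F$ and a subspace $W$ of dimension $r$, and let $W_h$ be the radical of the restriction of $B_h$ to $W$.
\begin{enumerate}[label=(\alph*)]
\item For each nonzero $w_1\in W$, we have $\Pr[w_1\in W_h]\le q^{-r}$.
\item For linearly independent $w_1,w_2\in W$, we have $\Pr[w_1,w_2\in W_h]\le q^{1-2r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the given vectors to a basis $w_1,\dots,w_r$ of $W$. The distribution of $*$ does not change if we replace $x*y$ by $g(x)*g(y)$, where $g\in\GL(F)$ is uniformly random and independent of $*$. So we may fix $*$ and replace $w_1,\dots,w_r$ by a uniformly random tuple $f_1,\dots,f_r$ of linearly independent vectors.

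We reveal the $f_i$ one at a time. If a subspace of codimension $c$ contains $f_1,\dots,f_{i-1}$, then it contains $f_i$ with conditional probability
\begin{equation}\label{eq:step}
\frac{q^{n-c}-q^{i-1}}{q^n-q^{i-1}}\le q^{-c}.
\end{equation}
Let $I$ be the hyperplane of isotropic vectors of $B_h$.

For (a), we need $f_1\in I$ and $f_2,\dots,f_r\in f_1^\perp$. By \eqref{eq:step}, this has probability at most $q^{-r}$.

For (b), we first need $f_1\in I$ and $f_2\in I\cap f_1^\perp$. The last subspace has dimension $n-2$, unless $f_1$ is one of the at most $q-1$ nonzero vectors of $I\cap I^\perp$, in which case it is $I$. So the number of such pairs $(f_1,f_2)$ is at most
\[(q^{n-1}-q)(q^{n-2}-q)+(q-1)(q^{n-1}-q)=(q^{n-1}-q)(q^{n-2}-1).\]
This is at most $q^{-3}(q^n-q)(q^n-1)$. We further need $f_3,\dots,f_r\in\langle f_1,f_2\rangle^\perp$. By \eqref{eq:step}, the total probability is at most $q^{-3-2(r-2)}=q^{1-2r}$.
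\end{proof}

We now count by the entropy method, in the way it is used for permanents and Steiner systems in \cite{Radhakrishnan,LL}. We need three standard facts \cite[Chapter 2]{CT}: the chain rule, the bound $H(\xi)\le\log k$ for a random variable $\xi$ with at most $k$ values, and Jensen's inequality. Put
\[s_n:=\left\lceil\frac{(n-2)(n-4)(2n-3)}{24}\right\rceil.\]

\begin{theorem}\label{th:count}
For $n\ge5$, we have $\#\cP\le q^{-s_n}\,\#\cA$.
\end{theorem}
\begin{proof}
Fix a basis $e_1,\dots,e_n$ of $F$, and put $V_i:=\langle e_1,\dots,e_i\rangle$ and $V_0:=0$. For $*\in\cC$, the elements $e_i*e_i$ form a basis of $F$. Hence there is a unique $g\in\GL(F)$ with $g(e_i*e_i)=e_i^2$ for all $i$. This condition means that $g(x*y)+xy$ is alternating. Therefore
\begin{equation}\label{eq:CP}
\#\cC=\#\GL(F)\cdot\#\cP.
\end{equation}

Let $*$ be uniformly distributed on $\cC$. We first reveal all products $e_i*e_i$, whose joint entropy is at most $\log\#\GL(F)$. Then we reveal the products $e_k*e_j$ with $k<j$, in increasing order of $j$ and, for equal $j$, in increasing order of $k$. Let $H_{k,j}$ be the conditional entropy of $e_k*e_j$ given all products revealed before it. By the chain rule and \eqref{eq:CP},
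\begin{equation}\label{eq:chain}
\log\#\cP\le\sum_{1\le k<j\le n}H_{k,j}.
\end{equation}

Fix $k<j$, and consider
\[\Phi(a,x):=e_k*x+a*e_j+a*x,\qquad a\in V_{k-1},\ x\in V_{j-1}.\]
This map is determined by the products revealed before $e_k*e_j$. Moreover,
\[e_k*e_j+\Phi(a,x)=(e_k+a)*(e_j+x)\neq0.\]
So $e_k*e_j$ is one of the $Z$ elements of $F$ which are not values of $\Phi$, and
\[H_{k,j}\le\E\log Z\le\log\E Z.\]

We estimate $Z$ by Lemma \ref{lm:missed}, with $u=e_k$, $v=e_j$, $V=V_{k-1}$ and $W=V_{j-1}$. Since $k<j$, the coset $e_k+V_{k-1}$ is contained in $W$, and $\pi_h$ is the proportion of its elements lying in $W_h$. The elements of this coset are nonzero and pairwise linearly independent. Lemma \ref{lm:radical} with $r=j-1$ therefore gives
\[\E\,\pi_h^2\le q^{-(k-1)}q^{-(j-1)}+q^{1-2(j-1)}\le 2q^{2-k-j}\le q^{3-k-j}.\]
Summing over the $q^n-1$ nonzero forms $h$, we obtain $\E Z\le q^{2n+3-k-j}$. As also $H_{k,j}\le n$, it follows that
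\[H_{k,j}\le n-\max\{0,\,k+j-n-3\}.\]

Put $\ell:=n-3$. For $1\le i\le\ell-1$, there are exactly $\lceil i/2\rceil$ pairs $k<j$ with $(n-k)+(n-j)=i$, and each of them has $k+j-n-3=\ell-i$. By \eqref{eq:chain},
\[\log\#\cA-\log\#\cP\ge\sum_{i=1}^{\ell-1}\left\lceil\frac i2\right\rceil(\ell-i).\]
The sum on the right is an integer, and it equals
\[\frac12\sum_{i=1}^{\ell-1}i(\ell-i)+\frac12\sum_{\substack{1\le i<\ell\\ i\text{ odd}}}(\ell-i)\ \ge\ \frac{\ell^3-\ell}{12}+\frac{\ell^2-1}{8}=\frac{(n-2)(n-4)(2n-3)}{24}.\]
Hence it is at least $s_n$.
\end{proof}

\section{Dual hyperovals which do not split}\label{se:nonsplit}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $q$ be a power of $2$, let $n\ge31$, and let $m$ be an integer with
\begin{equation}\label{eq:range}
3n\le m<n+\frac{s_n}{n}.
\end{equation}
Then the proportion of those $A\in\cA$ for which $\cD_A$ splits is at most $q^{n(m-n)-s_n}\le 1/q$. In particular, there is a non-split DHO of rank $n$ over $\F_q$ with ambient space of dimension $m$.

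The value $m=3n$ satisfies \eqref{eq:range} for every $n\ge31$, and in this dimension there are at least $q^{n^2(n-19)/2-2}$ pairwise non-isomorphic non-split DHOs of rank $n$.
\end{theorem}
\begin{proof}
Since $s_n\le n\binom n2$, we have $m\le\binom{n+1}2$, and so the DHOs $\cD_A$ are defined. There are $q^{n(m-n)}$ linear maps $L:M\to F$. For each of them, exactly $\#\cP$ maps $A$ satisfy the condition in Proposition \ref{prop:criterion}. By Theorem \ref{th:count}, the proportion of split DHOs is at most $q^{n(m-n)-s_n}$. The exponent is an integer, and it is negative by \eqref{eq:range}.

For $m=3n$, condition \eqref{eq:range} reads $2n^2<s_n$. It holds as soon as
\[\left(1-\frac2n\right)\left(1-\frac4n\right)(2n-3)>48.\]
The left side increases with $n$ for $n\ge5$, and for $n=31$ it equals $46197/961>48$.

Now let $m=3n$. By Theorem \ref{th:family}, different maps $A$ give different DHOs. Hence $F\oplus M$ contains at least $(1-1/q)\#\cA\ge q^{n\binom n2-1}$ non-split ones. An isomorphism class contains at most $\#\Gamma\mathrm L(3n,q)<q^{9n^2+1}$ of them. So the number of classes is at least
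\[q^{n\binom n2-9n^2-2}=q^{n^2(n-19)/2-2}.\qedhere\]
\end{proof}

\begin{remark}
All the DHOs $\cD_A$ are quotients of $\cV$, which splits over the kernel of $x\odot y\mapsto xy$. Thus being of split type is not inherited by quotients. The family also contains split members, for instance $\cD_A$ for every $A\in\cP$.
\end{remark}

\begin{remark}
The proof does not single out a particular map $A$ for which $\cD_A$ is non-split. The restriction $n\ge31$ comes only from Theorem \ref{th:count}. More precisely, suppose that $\cC$ consists of $c$ orbits under $\GL(F)\times\GL(F)$, where the first factor acts on both arguments and the second on the product. By \eqref{eq:CP}, we have $\#\cP<cq^{n^2}$. So the same argument gives non-split DHOs in dimension $3n$ whenever $n\ge7$ and $c\le q^{n^2(n-7)/2}$. For the known constructions of commutative semifields of even order, see \cite{Kantor}. Our method says nothing about ambient dimensions smaller than $3n$.
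\end{remark}

\section{Subspaces disjoint from a dual hyperoval}\label{se:critical}
For a DHO $\cD$, let $\kappa(\cD)$ be the least codimension of a subspace of its ambient space which is disjoint from all members. This is the critical exponent, in the sense of Crapo and Rota \cite{CR}, of the set of points covered by $\cD$. It measures how far $\cD$ is from having a complement.

\begin{proposition}\label{prop:upper}
Every DHO $\cD$ of rank $n$ satisfies $n\le\kappa(\cD)\le2n-2$, and $\kappa(\cD)=n$ if and only if $\cD$ splits.
\end{proposition}
\begin{proof}
Only the upper bound needs a proof. A member has $\theta_n$ points, and it meets the other $\theta_n$ members in distinct points. So the number of points covered by $\cD$ is $\binom{\theta_n+1}2$. Since $\theta_n+1\le2q^{n-1}$, we have
\begin{equation}\label{eq:points}
\binom{\theta_n+1}2\le q^{n-1}\theta_n<\theta_{2n-1}.
\end{equation}
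Let $Y$ be a maximal subspace of the ambient space $U$ which is disjoint from all members, and let $t$ be its codimension. By maximality, each of the $\theta_t$ points of $U/Y$ is the image of a covered point. By \eqref{eq:points}, $t\le2n-2$.
\end{proof}

The next theorem shows that this upper bound is asymptotically sharp. We use generic quotients of $\cV$ in dimension $4n$; quotients of another DHO in dimensions of this order were considered in \cite{BDF}. We shall need the standard fact that a space of dimension $a$ has fewer than $4q^{b(a-b)}$ subspaces of dimension $b$.

\begin{theorem}\label{th:far}
Let $q$ be a power of $2$ and $n\ge1728$. There is a DHO $\cD$ of rank $n$ over $\F_q$, with ambient space of dimension $4n$, such that
\[\kappa(\cD)>2n-12n^{2/3}.\]
\end{theorem}
\begin{proof}
Put
\[d:=\lceil2n^{2/3}\rceil+1,\qquad r:=n-d,\qquad s:=\lfloor3\sqrt n\rfloor,\qquad t:=2(r-s)-d.\]
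Then
\[t=2n-3d-2s>2n-6n^{2/3}-6\sqrt n-6\ge2n-12n^{2/3}\ge n,\]
and in particular $r>s$. Fix a basis $e_1,\dots,e_n$ of $F$, and let $W:=\langle e_1,\dots,e_r\rangle$. Let $U:=\F_q^{4n}$, choose a linear map $\tau:S^2F\to U$ uniformly at random, and write $T(x,y):=\tau(x\odot y)$. The vectors $T(e_i,e_j)$ with $i\le j$ are then independent and uniformly distributed. We consider three events:
\begin{enumerate}[label=(\alph*)]
\item $\ker\tau$ contains a nonzero element $a\odot x+b\odot y$;
\item for some nonzero linear form $h$ on $U$, the restriction of $h\circ T$ to $W\times W$ has rank less than $r-s$;
\item (b) does not occur, and some subspace of codimension $t$ in $U$ contains no vector $T(x,y)$ with $x,y\in F^*$.
\end{enumerate}

Every element $a\odot x+b\odot y$ lies in the sum of two members of $\cV$. By \eqref{eq:points}, these sums contain altogether fewer than $\theta_{2n-1}^2<q^{4n-2}$ points. Each point lies in $\ker\tau$ with probability $q^{-4n}$. So (a) has probability less than $1/4$.

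For a fixed $h\neq0$, the restriction of $h\circ T$ to $W\times W$ is a uniformly random symmetric bilinear form. Put $c:=s+1$. A given $c$-dimensional subspace of $W$ lies in its radical with probability $q^{-cr+\binom c2}$. Hence its rank is less than $r-s$ with probability less than
\[4q^{c(r-c)-cr+\binom c2}=4q^{-\binom{c+1}2}<4q^{-9n/2}.\]
Summing over $h$, we see that (b) has probability less than $4q^{-n/2}$.

For (c), we condition on all vectors $T(e_i,e_j)$ except the $\binom d2$ ones with $r<i<j$. This decides whether (b) occurs, and we may assume that it does not. Fix a subspace $Y$ of codimension $t$, and let $\bar T$ be the map $T$ followed by the projection onto $U/Y$. For $r<i<j$, the map
\[\Phi_{i,j}(a,x):=\bar T(e_i,x)+\bar T(a,e_j)+\bar T(a,x),\qquad a,x\in W,\]
is determined by the conditioning. We apply Lemma \ref{lm:missed} to it, with $R=U/Y$ and $V=W$. For each nonzero linear form $h$ on $U/Y$, the set of those $a\in W$ with $h(\bar T(e_i+a,W))=0$ is either empty or a coset of the radical of $h\circ\bar T$ on $W$. Thus $\pi_h\le q^{-(r-s)}$, and the proportion of elements of $U/Y$ which are not values of $\Phi_{i,j}$ is at most
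\[q^{t-2(r-s)}=q^{-d}.\]

If $Y$ contains no $T(x,y)$ with $x,y\in F^*$, then for all $r<i<j$ the element $\bar T(e_i,e_j)$ is not a value of $\Phi_{i,j}$. These $\binom d2$ elements are independent and uniformly distributed on $U/Y$, so this happens with probability at most $q^{-d\binom d2}$. There are fewer than $4q^{t(4n-t)}\le4q^{4n^2}$ choices for $Y$, while
\[d\binom d2\ge(2n^{2/3}+1)^2\,n^{2/3}>4n^2+4n^{4/3}.\]
Therefore (c) has probability less than $4q^{-4n^{4/3}}$.

The three probabilities add up to less than $1$, so we can choose $\tau$ for which none of the events occurs. As (b) fails and $r>s$, no nonzero linear form vanishes on the image of $\tau$, i.e.\ $\tau$ is surjective. By Lemma \ref{lm:quotient}, $\cD:=\tau(\cV)$ is a DHO with ambient space $U$, and no subspace of codimension $t$ is disjoint from all its members. Every subspace of smaller codimension contains one of codimension $t$. Hence $\kappa(\cD)>t>2n-12n^{2/3}$.
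\end{proof}

\end{document}
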